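\documentclass[leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand\para{\par\medskip\refstepcounter{subsection}%
  \noindent\textbf{\thesubsection.}\ }
\newcommand\tpara[1]{\para\textbf{#1.}\ }
\newcommand\parref[1]{(\ref{#1})}

\newcommand\Z{\mathbf{Z}}
\newcommand\bX{\mathbf{X}}
\newcommand\bT{\mathbf{T}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\BT{\mathrm{BT}}
\newcommand\dV{\mathrm{d}V}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Spec{Spec}

\title{Higher-level canonical subgroups by Weierstrass division}
\author{Claude}
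\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10 (primary), 14L05 (secondary)}
\keywords{Canonical subgroups, truncated Barsotti--Tate groups, Hasse invariant}

\begin{document}

\begin{abstract}
Let $G$ be a truncated Barsotti--Tate group of level $N$ and dimension $g$
over a complete rank-$1$ valuation ring of mixed characteristic $(0,p)$.
Rabinoff proved that if the Hasse invariant of $G$ is less than $(p-1)/p^N$,
then the points of $G$ in an explicit ball about the origin form a group
isomorphic to $(\Z/p^N\Z)^g$. We give a short elementary proof, which counts
the solutions of $[p]\xi=\eta$ in a ball by Weierstrass division. The proof
works in every dimension up to the larger bound $1/(p^{N-2}(p+1))$, which is
optimal for elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

\tpara{Motivation}
Katz and Lubin \cite{katz,lubin} found the canonical subgroup of an elliptic
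curve by inspecting the power series $[p](X)$ of its formal group. When the
Hasse invariant is small, the Newton polygon of this series separates $p$
roots near the origin from the others. In higher dimensions the Newton polygon
is not available, and canonical subgroups have been constructed with much
heavier tools. The purpose of this note is to show that inspecting $[p]$ is
enough in any dimension and at any level.

\para\label{par:earlier}%
Level-$1$ canonical subgroups of abelian varieties were constructed by Abbes
and Mokrane \cite{am} and by Andreatta and Gasbarri \cite{ag}. Conrad
\cite{conrad} treated all levels, without explicit bounds. The theorem that
concerns us is due to Rabinoff \cite[Theorem~1.9]{rabinoff}. His proof extends
a truncated group to a $p$-divisible group, computes its logarithm from a
display, locates the zeros of the logarithm by tropical geometry, and counts
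them by a deformation. Hattori \cite{hattori:lower} gave a second proof over
discretely valued fields. It rests on the Breuil--Kisin classification, on
crystalline Dieudonn\'e theory, and on his earlier construction of lifts of the
kernels of iterated Frobenius \cite{hattori:bk,hattori:two}. Such lifts have
also been constructed by Fargues \cite{fargues} with Hodge--Tate maps and
Harder--Narasimhan filtrations, by Scholze \cite{scholze} with the cotangent
complex, and by Nath \cite{nath} with prismatic Dieudonn\'e theory.

The proof below uses no Dieudonn\'e theory and no deformation theory, and it
does not embed $G$ in a $p$-divisible group or an abelian scheme. Apart from
the basic facts listed in \parref{par:facts}, its tools are Nakayama's lemma
and division with remainder.

\tpara{Overview of results}
Let $K$ be a field of characteristic zero, complete for a real valuation
$\ord$ with $\ord(p)=1$, and let $R$ be its valuation ring. The valuation need
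not be discrete, the residue field need not be perfect, and $p=2$ is allowed.
Let $G$ be a truncated Barsotti--Tate group over $R$ of level $N\geq1$ and
dimension $g$, and put $G_0=G\otimes_R R/pR$. The Verschiebung
$V:G_0^{(p)}\to G_0$ induces a map $\dV$ of tangent spaces, which are free of
rank $g$ over $R/pR$. The \emph{Hasse invariant} $H(G)$ is the smaller of $1$
and the valuation of a lift of $\det(\dV)$ to $R$.

Let $I$ be the augmentation ideal of the identity component $G^\circ$. For
$\xi\in G^\circ(\bar K)$ and $s>0$ put
\[
  \ord(\xi)=\inf_{f\in I}\ord(f(\xi)),\qquad
  C(s)=\{\xi\in G^\circ(\bar K):\ord(\xi)\geq s\}.
\]
Thus $C(s)$ consists of the points in the closed ball of radius $p^{-s}$. It is
the kernel of reduction modulo the elements of valuation at least $s$, so it is
a Galois-stable subgroup and defines a $K$-subgroup of $G\otimes_RK$. If
$C(s)\cong(\Z/p^N\Z)^g$ then, in the terminology of \cite{rabinoff}, this
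$K$-subgroup is the \emph{level-$N$ canonical subgroup} and \emph{admits the
radius} $p^{-s}$.

\begin{thm}\label{thm:main}
With $G$ as above, put $H=H(G)$ and
\[
  r=\frac1{p^{N-1}(p-1)}-\frac H{p-1}.
\]
Suppose that $H<1/(p^{N-2}(p+1))$. Then $r>H/(p(p-1))$, and
\[
  C(s)\cong(\Z/p^N\Z)^g\qquad\text{whenever}\qquad \frac H{p(p-1)}<s\leq r.
\]
In particular, $G$ has a level-$N$ canonical subgroup admitting the radius
$p^{-r}$.
\end{thm}

\para
Rabinoff's theorem is the last assertion under the stronger hypothesis
$H<(p-1)/p^N$. For elliptic curves the bound of Theorem~\ref{thm:main} is
necessary as well as sufficient (see \cite[Theorem~3.10.7]{katz},
\cite[\S3]{buzzard}, and the account in \cite[\S1]{rabinoff}). Whether it
suffices in higher dimensions is left open in \cite[\S1]{rabinoff}.
Hattori's lifts of Frobenius kernels exist under this same bound, and for $N=1$
he identifies them with $C(r)$ in the whole range
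\cite[Theorem~1.1]{hattori:bk}. For $N\geq2$ he makes the identification when
$H<(p-1)/p^N$ \cite{hattori:lower}. As far as we know, Theorem~\ref{thm:main}
is new between the two bounds when $N\geq2$ and $g\geq2$.

\para
Here is the idea of the proof. In suitable parameters,
\[
  [p](\bX)=A\bX^{(p)}+(\text{terms divisible by }p)
  +(\text{terms of degree}\geq p^2),
\]
where $\bX^{(p)}=(X_1^p,\dots,X_g^p)$ and $A$ lifts $\dV$. Multiplying by
$A^{-1}$ lowers valuations by at most $H$. After we do so, and rescale the ball
of radius $p^{-s}$ to the unit ball, the equation $[p]\xi=\eta$ reduces to a
system of the form
\[
  T_i^p=(\text{a polynomial of degree}\leq1),\qquad i=1,\dots,g,
\]
provided that $s$ lies in a certain interval and $\ord(\eta)\geq ps+H$. Hence
it has $p^g$ solutions (\S\ref{sec:counting}). They are points of $G$, because
these $g$ equations suffice to define the fiber of $[p]$ in the open unit ball
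(\S\ref{sec:params}). The case $\eta=0$ shows that $C(r)$ has $p^g$ points
killed by $p$, and the general case shows that each of them is divisible by
$p^{N-1}$ in $C(r)$. This determines the group (\S\ref{sec:group}).

\para
Several ingredients are borrowed. The expansion of $[p]$ in parameters that are
eigenvectors for the $(p-1)$th roots of unity comes from Katz
\cite[\S3.6]{katz}. Rabinoff \cite[\S11]{rabinoff} extends it to formal groups
of any dimension and, after counting points tropically, uses the dominance of
$A\bX^{(p)}$ to show that certain points are not killed by $p$. Tian
\cite[\S1]{tian} presents finite flat groups in such parameters by embedding
them in abelian schemes, and estimates their points using the adjugate of the
linear part of the equations. Lemma~\ref{lem:division} is a standard form of
Weierstrass division. What we add is the use of the expansion to \emph{produce}
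and count points, and Lemma~\ref{lem:fiber}, which lets us do this on the
truncated group itself.

\begin{rem}
The logarithm of a $p$-divisible group vanishes at all torsion points. Counting
its zeros therefore finds the canonical subgroup only if every torsion point in
the ball is killed by $p^N$, and an example in \cite[\S1]{rabinoff} shows that
this can fail once $H\geq(p-1)/p^N$. Points of higher order play no role in our
argument, which is why it passes that bound.
\end{rem}

\tpara{General notation}
We write $\fm$ for the maximal ideal of $R$, and put $k=R/\fm$ and $R_0=R/pR$.
Subscripts $k$ and $0$ denote base change to these rings. Group schemes are
commutative, $[n]$ is multiplication by $n$, and $\#$ denotes the order of a
finite group scheme. The letters $\bX$ and $\bT$ stand for $g$-tuples of
variables. Tuples are treated as column vectors, degree means total degree,
and $(f)$ is the ideal generated by the entries of a tuple $f$. Finally,
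$R\langle\bT\rangle$ is the ring of power series over $R$ whose coefficients
tend to $0$.

\medskip
\setcounter{tocdepth}{1}
\tableofcontents

\section{Generalities and preliminary reductions}\label{sec:general}

\para
A \emph{truncated Barsotti--Tate group of level $N$}, or $\BT_N$, is a finite
locally free group scheme $G$, killed by $p^N$, such that
$[p^i]:G\to G[p^{N-i}]$ is faithfully flat for $0\leq i\leq N$. When $N=1$ one
also asks that the Frobenius $F:G_0\to G_0^{(p)}$ and the Verschiebung $V$ have
finite locally free kernels, and that each be faithfully flat onto the kernel
of the other. The \emph{dimension} $g$ of $G$ is that of the tangent space of
$G_k$. Recall that $VF=[p]$ and $FV=[p]$.

\para\label{par:facts}%
We use three standard facts. The first underlies the definitions in the
introduction; see \cite[Chapter~II]{messing}. For the other two see
\cite[\S11.4]{waterhouse}.
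\begin{enumerate}
\item[(a)] If $G$ is a $\BT_N$ of dimension $g$ over $R$, then so is $G^\circ$,
  and the cotangent space of $G_0$ is free of rank $g$ over $R_0$.
\item[(b)] A finite group scheme over a field of characteristic zero is
  \'etale.
\item[(c)] A finite group scheme over a field of characteristic $p$ that is
  killed by $F$ and has a $g$-dimensional tangent space has order $p^g$.
\end{enumerate}

\para
Over $k$, the map $F:G_k[p]\to\ker(V)$ is an fppf epimorphism. For $N=1$ this
holds by definition. For $N\geq2$, a section $z$ of $\ker(V)$ is killed by
$FV=[p]$, so locally $z=[p^{N-1}]z'$. Then $z=Fw$ with $w=V[p^{N-2}]z'$, and
$[p]w=Vz=0$. The kernel of $F$ has the same tangent space as $G_k$, so (c)
gives
\begin{equation}\label{eq:order}
  \#G_k[p]=p^g\cdot\#\ker\bigl(V:G_k^{(p)}\to G_k\bigr).
\end{equation}

\para
Neither $H$ nor the groups $C(s)$ change if we replace $G$ by $G^\circ$ and
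$K$ by the completion of $\bar K$. So \emph{from now on $K$ is algebraically
closed, and $G=\Spec(B)$ is a connected $\BT_N$ of dimension $g$ with
$H=H(G)<1$.} The $R$-algebra $B$ is local, finite and free, and $G(K)=G(R)$.

\section{A choice of parameters and the fibers of $[p]$}\label{sec:params}

\para
Suppose that $x=(x_1,\dots,x_g)$ is a tuple of elements of $I$ generating the
$R$-algebra $B$. Then $B=R[\bX]/J$ with $J\subset(\bX)$. The coordinate ring of
$G_0^{(p)}$, which is the base change of $B_0$ along the Frobenius of $R_0$, is
generated by the elements $y_i=x_i\otimes1$, and $F^*y_i=x_i^p$.

\begin{lem}\label{lem:params}
There exist such generators $x$, and tuples $Q,S\in R[\bX]^g$ without constant
terms, with the following properties.
\begin{enumerate}
\item[(i)] $V^*x=Q(y)$ on $G_0^{(p)}$.
\item[(ii)] $Q(\bX)=A\bX+(\text{terms of degree}\geq p)$, where
  $A\in\mathrm M_g(R)$ and $\ord(\det A)=H$.
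\item[(iii)] $[p]^*x=P(x)$ on $G$, where $P(\bX)=Q(\bX^{(p)})+pS(\bX)$.
\end{enumerate}
\end{lem}

\begin{proof}
The $(p-1)$th roots of unity $\zeta\in\Z_p\subset R$ act on $G$ and on
$G_0^{(p)}$ through $\Z/p^N\Z$. On either coordinate ring, the operator
\[
  e=\frac1{p-1}\sum_\zeta\zeta^{-1}[\zeta]^*
\]
projects onto the functions $f$ with $[\zeta]^*f=\zeta f$ for all $\zeta$. It
preserves $I$, and it induces the identity on the cotangent space of $G_k$,
where $[\zeta]^*$ is multiplication by $\zeta$. Hence a basis of that space
lifts to elements $x_1,\dots,x_g\in I$ with $[\zeta]^*x_i=\zeta x_i$. They
generate the local Artinian $k$-algebra $B_k$, so they generate $B$ by
Nakayama's lemma. By (a), $x$ and $y$ give bases of the cotangent spaces of
$G_0$ and $G_0^{(p)}$.

Write $V^*x_i$ as a polynomial in $y$ without constant term, and apply $e$.
Since $V$ commutes with $[\zeta]$, the function $V^*x_i$ is unchanged. Since
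$[\zeta]^*y_j=\zeta^py_j=\zeta y_j$, a monomial of degree $d$ in $y$ is fixed
if $d\equiv1\pmod{p-1}$ and is killed otherwise. So we may use only monomials
of degrees $1,p,2p-1,\dots$. Lifting their coefficients to $R$ gives a tuple
$Q$ that satisfies (i) and has the shape in (ii). Modulo $p$, its linear part
$A$ is the matrix of $\dV$, so $\ord(\det A)=H$ because $H<1$.

Finally, $[p]^*x=F^*V^*x=Q(x^{(p)})$ on $G_0$. Thus the entries of
$[p]^*x-Q(x^{(p)})$ lie in $pB\cap I=pI$, which gives (iii).
\end{proof}

\para
Fix these choices. We identify a point $\xi\in G(R)$ with its coordinate vector
$x(\xi)$, which lies in $\fm^{\oplus g}$ because $B$ is local. Then $\ord(\xi)$
is the least valuation of a coordinate, and $[p]\xi=P(\xi)$. The fiber of $[p]$
over a point $\eta$ is defined by the ideal $J+(P-\eta)$. The next lemma says
that the equations in $J$ are redundant near the maximal ideal
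$\fn=(\fm,\bX)$ of $R[\bX]$.

\begin{lem}\label{lem:fiber}
Let $\eta\in G(R)$ satisfy $[p^{N-1}]\eta=0$. Then there is a polynomial
$u\in1+\fn$ such that $uJ\subset(P-\eta)$.
\end{lem}

\begin{proof}
We first work over $k$. A bar denotes the image in $k[\bX]$, and $f^\sigma$ is
the polynomial obtained by raising the coefficients of $f\in k[\bX]$ to the
$p$th power. By Lemma~\ref{lem:params}(i), the kernel of $V$ on $G_k^{(p)}$ is
defined by the ideal
\[
  \fb=(f^\sigma:f\in\bar J)+(\bar Q).
\]
We have $f^\sigma(\bX^{(p)})=f^p$ and $\bar Q(\bX^{(p)})=\bar P$. So the image
of $\fb$ under the substitution $\bX\mapsto\bX^{(p)}$ generates the ideal
\[
  \fc=(f^p:f\in\bar J)+(\bar P).
\]
As $k[\bX]$ is free of rank $p^g$ over $k[\bX^{(p)}]$, the colength of $\fc$ is
$p^g$ times that of $\fb$, hence equals $\#G_k[p]$ by \eqref{eq:order}. But
$\fc$ is contained in $\bar J+(\bar P)$, which is the ideal of $G_k[p]$. These
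two ideals are therefore equal, and in particular
\begin{equation}\label{eq:special}
  \bar J\subset\fc\subset(\bX)\bar J+(\bar P).
\end{equation}

Now let $\fa=J+(P-\eta)$. Since $[p]:G\to G[p^{N-1}]$ is flat, the coordinate
ring $R[\bX]/\fa$ of its fiber over $\eta$ is finite and flat over the local
ring $R$, hence free. A finite free algebra is finitely presented, so $\fa$ is
a finitely generated ideal. Also $\fa$ is a direct summand of the $R$-module
$R[\bX]$, so $\fa\cap\fm R[\bX]=\fm\fa$. Since $\eta\equiv0\pmod\fm$, the
inclusion \eqref{eq:special} now gives
\[
  \fa=(\bX)\fa+(P-\eta)+\fm\fa=\fn\fa+(P-\eta).
\]
By Nakayama's lemma, some $u\in1+\fn$ annihilates $\fa/(P-\eta)$.
\end{proof}

\section{Counting the solutions of $[p]\xi=\eta$}\label{sec:counting}

\begin{lem}[Weierstrass division]\label{lem:division}
Let $f_1,\dots,f_g\in R[\bT]$ satisfy
\[
  f_i\equiv T_i^p+(\text{terms of degree}<p)\pmod\fm.
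\]
Then $R\langle\bT\rangle/(f)$ is a free $R$-module, with basis the $p^g$
monomials $\bT^\beta$ for $\beta\in\{0,\dots,p-1\}^g$.
\end{lem}

\begin{proof}
Only finitely many coefficients are involved, so the congruences hold modulo
some nonzero $\pi\in\fm$. For $\alpha\in\Z_{\geq0}^g$ and $\beta$ as above,
\[
  f^\alpha\bT^\beta\equiv\bT^{p\alpha+\beta}
  +(\text{terms of lower degree})\pmod\pi.
\]
These products therefore form a basis of $(R/\pi R)[\bT]$ over $R/\pi R$. The
ring $R\langle\bT\rangle$ is $\pi$-adically complete and has no $\pi$-torsion,
so by successive approximation each of its elements is uniquely a sum
$\sum c_{\alpha\beta}f^\alpha\bT^\beta$ with $c_{\alpha\beta}\in R$ tending to
$0$. Multiplication by $f_i$ raises $\alpha_i$ by one. Hence $(f)$ consists
exactly of the sums with $c_{0\beta}=0$ for all $\beta$.
\end{proof}

\begin{prop}\label{prop:count}
Let $s\in\ord(K^\times)$ satisfy
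\begin{equation}\label{eq:range}
  \frac H{p(p-1)}<s\leq\frac{1-H}{p-1},
\end{equation}
and let $\eta\in G(R)$ satisfy $[p^{N-1}]\eta=0$ and $\ord(\eta)\geq ps+H$.
Then there are exactly $p^g$ points $\xi\in C(s)$ with $[p]\xi=\eta$.
\end{prop}

\begin{proof}
Choose $\lambda\in\fm$ of valuation $s$, and put
\[
  f(\bT)=\lambda^{-p}A^{-1}\bigl(P(\lambda\bT)-\eta\bigr).
\]
The term $A\bX^{(p)}$ of $P$ contributes $\bT^{(p)}$ to $f$. By Cramer's rule
the entries of $A^{-1}$ have valuation at least $-H$. Using
Lemma~\ref{lem:params} and the hypotheses, we bound the coefficients of the
other contributions as follows.
\[
\renewcommand\arraystretch{1.25}
\begin{array}{l|l|l}
  \text{source}&\text{degree in }\bT&\text{valuation at least}\\ \hline
  \eta&0&\ord(\eta)-H-ps\geq0\\
  pS(\bX)&d\geq1&1-H+(d-p)s\geq(d-1)s\\
  Q(\bX^{(p)})-A\bX^{(p)}&d\geq p^2&(p^2-p)s-H>0
\end{array}
\]
Thus $f$ has coefficients in $R$, and modulo $\fm$ each $f_i-T_i^p$ has degree
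at most $1$. By Lemma~\ref{lem:division}, $D=R\langle\bT\rangle/(f)$ is free of
rank $p^g$ and is generated by $\bT$ as an $R$-algebra.

Let $u$ be as in Lemma~\ref{lem:fiber}. The polynomial $u(\lambda\bT)$ is
congruent to $1$ modulo $\fm$, so it is a unit in $R\langle\bT\rangle$. Also
$P(\lambda\bT)-\eta=\lambda^pAf$ vanishes in $D$. Hence the map $R[\bX]\to D$
given by $\bX\mapsto\lambda\bT$ kills $J$. This has two consequences.

First, $t\mapsto\lambda t$ takes the zeros of $f$ in $R^g$ to points of $G$.
By the definition of $f$, it is then a bijection from these zeros onto
$\{\xi\in C(s):[p]\xi=\eta\}$.

Second, $D\otimes_RK$ is a quotient of $B\otimes_RK$, which by (b) is a product
of copies of $K$. So $D\otimes_RK\cong K^{p^g}$. As $D$ is integral over $R$,
there are exactly $p^g$ homomorphisms of $R$-algebras $D\to R$. In other words,
$f$ has exactly $p^g$ zeros in $R^g$.
\end{proof}

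\section{The group structure on $C(s)$}\label{sec:group}

\para
Assume now that $H<1/(p^{N-2}(p+1))$, and for $1\leq n\leq N$ put
\[
  r_n=\frac1{p^{n-1}(p-1)}-\frac H{p-1}.
\]
These numbers lie in $\ord(K^\times)$, which is divisible and contains $1$ and
$H$. They decrease from $r_1=(1-H)/(p-1)$ to $r_N=r$, and
\[
  r-\frac H{p(p-1)}
  =\frac{p+1}{p(p-1)}\left(\frac1{p^{N-2}(p+1)}-H\right)>0.
\]
So every $r_n$ satisfies \eqref{eq:range}. Moreover,
\begin{equation}\label{eq:recursion}
  r_n=p\,r_{n+1}+H\qquad(1\leq n<N).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H/(p(p-1))<s\leq r$, and suppose first that $s\in\ord(K^\times)$. By
Proposition~\ref{prop:count} with $\eta=0$, the groups
$C(r_1)[p]\subset C(s)[p]$ both have order $p^g$. Hence they are equal, and
$C(s)$ is a direct sum of $g$ nontrivial cyclic groups of order dividing $p^N$.

Let $\xi_1\in C(s)[p]=C(r_1)[p]$. Suppose that $n<N$ and that we have found
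$\xi_n\in C(r_n)$ with $[p^{n-1}]\xi_n=\xi_1$. Then $\xi_n$ is killed by $p^n$,
hence by $p^{N-1}$. By \eqref{eq:recursion} and Proposition~\ref{prop:count},
there is $\xi_{n+1}\in C(r_{n+1})$ with $[p]\xi_{n+1}=\xi_n$. By induction we
reach $\xi_N\in C(r)\subset C(s)$ with $[p^{N-1}]\xi_N=\xi_1$. Thus
$C(s)[p]\subset[p^{N-1}]C(s)$, which forces each of the $g$ cyclic summands to
have order $p^N$.

For arbitrary $s$, choose a rational $s'$ with $H/(p(p-1))<s'\leq s$. Then
$C(r)\subset C(s)\subset C(s')$, and the outer groups are both isomorphic to
$(\Z/p^N\Z)^g$. So all three are equal.
\end{proof}

\end{document}
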